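\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\piA}{\bm{\pi}^{\mathbb{A}^1}}
\newcommand{\HA}{\mathbf{H}^{\mathbb{A}^1}}
\newcommand{\BN}{\mathrm{B}_{\mathrm{Nis}}}
\newcommand{\HN}{\mathrm{H}_{\mathrm{Nis}}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Obstructions to Witt cancellation via Mayer--Vietoris]{A Mayer--Vietoris computation of the first motivic obstruction to Witt cancellation}
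\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14F42, 11E81}
\keywords{quadratic forms, Stiefel varieties, $\mathbb{A}^1$-homotopy, obstruction theory}

\begin{abstract}
We give a short proof of Wendt's theorem on the first non-vanishing $\A^1$-homotopy sheaves of orthogonal Stiefel varieties and on the resulting obstructions to splitting quadratic forms. In odd rank, one Mayer--Vietoris sequence presents the sheaf as the cokernel of a $2\times2$ matrix. In even rank, a one-line section suffices. The argument also corrects the statement. In rank $2d+1$ with $d$ even, the sheaf $\KMW_d/2$ governs splitting off $\langle1,1\rangle$, whereas hyperbolic planes are governed by $\mathbf{I}^d$. Moreover, rank $4$ is exceptional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a perfect field of characteristic $\neq2$. A generically split quadratic form over a smooth affine $F$-scheme of dimension $d$ need not contain a hyperbolic plane. In \cite{wendt}, Wendt studied the critical ranks $2d$ and $2d+1$, where there is a single obstruction, and determined its coefficient sheaf. That sheaf is the first non-vanishing $\A^1$-homotopy sheaf of an orthogonal Stiefel variety $\op{SO}(m)/\op{SO}(m-2)$. The aim of this paper is a simpler proof of his main result, \cite[Theorem 1.2]{wendt}.

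\subsection{Splitting results}

The embedding of $\op{SO}(m-2)$ in $\op{SO}(m)$ matters, so we keep track of it. Let $W_m$ be the split quadratic space of rank $m$, with form $q$ and polar form $b(u,v)=q(u+v)-q(u)-q(v)$. For $a\in F^\times$ put
\[
\V^a_{2,m}=\{(u,v)\in W_m\times W_m\mid q(u)=1,\ q(v)=a,\ b(u,v)=0\}.
\]
If $m$ is odd, or if $m$ is even and $a=-1$, this is a quotient $\op{SO}(m)/\op{SO}(m-2)$ of split groups. The hyperbolic plane is $\langle1,-1\rangle$, so it corresponds to $a=-1$. A \emph{spin lift} of a form of rank $m$ is a Nisnevich-locally trivial torsor under the split group $\Spin(m)$ which induces the form.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth affine $F$-scheme of dimension $d$, and let $(\mathscr{P},\phi)$ be a generically trivial quadratic form over $X$ which admits a spin lift.
\begin{enumerate}
\item Let $d\geq2$ and $a\in F^\times$. Then $\V^a_{2,2d+1}$ is $\A^1$-$(d-2)$-connected, and
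\[
\piA_{d-1}(\V^a_{2,2d+1})\cong\KMW_d/\big(\langle a\rangle+\langle-a\rangle^d\big).
\]
If $\mathscr{P}$ has rank $2d+1$, it splits off $\langle1,a\rangle$ if and only if an obstruction class in $\HN^d(X,\piA_{d-1}(\V^a_{2,2d+1}))$ vanishes. In particular,
\begin{align*}
\piA_{d-1}(\V^{1}_{2,2d+1})&\cong\KMW_d/(1+\langle(-1)^d\rangle)\cong
\begin{cases}\KMW_d/2& d\text{ even},\\ \mathbf{I}^d& d\text{ odd},\end{cases}\\
\piA_{d-1}(\V^{-1}_{2,2d+1})&\cong\KMW_d/(1+\langle-1\rangle)\cong\mathbf{I}^d.
\end{align*}
\item Let $d\geq3$. Then $\V^{-1}_{2,2d}$ is $\A^1$-$(d-2)$-connected, and
\[
\piA_{d-1}(\V^{-1}_{2,2d})\cong\KMW_d\times\KMW_{d-1}.
\]
If $\mathscr{P}$ has rank $2d$, it splits off a hyperbolic plane if and only if an obstruction class in $\widetilde{\op{CH}}{}^d(X)\times\HN^d(X,\KMW_{d-1})$ vanishes. Moreover,
\[
\HN^d(X,\KMW_{d-1})\cong\HN^d(X,\mathbf{W})\cong\op{coker}\big(\beta\colon\op{CH}^{d-1}(X)\to\HN^d(X,\mathbf{I}^d)\big).
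\]
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:corrections}
The statement printed in \cite{wendt} is false in some cases. Theorem~\ref{thm:main} differs from it in two respects.

First, \cite{wendt} uses one symbol $\V_{2,2d+1}$ for two varieties. The computation in its Section~3 uses two base vectors of length $+1$, and so concerns $\V^1_{2,2d+1}$. Its formula for this variety is correct and is proved here. The application to hyperbolic planes, however, needs $\V^{-1}_{2,2d+1}$. If $d$ is odd or $-1$ is a square, the two sheaves agree and we obtain the printed criterion. Otherwise $\KMW_d/2$ has to be replaced by $\mathbf{I}^d$; Example~\ref{ex:real} is a counterexample to the printed version.

Second, the lower bounds on $d$ are absent from \cite{wendt}, and the formulas for the sheaves fail below them. The splitting questions in these dimensions are settled directly in Examples~\ref{ex:rank4} and~\ref{ex:curves}.
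\end{remark}

Both proofs start from the projection $(u,v)\mapsto u$ to a quadric. In odd rank, Wendt follows \cite[\S23]{steenrod}: he trivializes a torsor by rotation matrices and applies the algebraic clutching theorem of \cite{ADF}. He then finds the degree of the resulting non-flat map by pulling back a Gersten cycle, using deformation to the normal cone. In even rank he produces a section by obstruction theory.

None of these steps occurs here. We apply Mayer--Vietoris to two contractible open subsets of the quadric, which were found by Asok, Doran and Fasel \cite{ADF}. The gluing map is the reflection map $(s,v)\mapsto\tau_s(v)$. We never compute its degree in the variable $s$. It is enough to evaluate it on a fiber and on a diagonal, where it is \emph{linear}. In even rank the section is $(x,y)\mapsto(x,-y)$.

Several ingredients are borrowed. The reduction to obstruction theory and the presentation of $\HN^d(X,\KMW_{d-1})$ follow \cite{wendt}, although no result of that paper is used. Gluing by reflections is classical \cite[\S23]{steenrod}, and restriction to the diagonal is a familiar way of finding the bidegree of the reflection map in topology. Eichler transformations, and the expression of a Weyl element as a product of three unipotent elements, are also classical. The section is the split form of the standard vector field on an odd-dimensional sphere; see \cite{AL,AnF} for vector fields on general affine quadrics.

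\subsection{Structure of the paper}
Section~\ref{sec:prelims} states the results we quote and derives the fiber sequences. Section~\ref{sec:gluing} identifies the gluing map and computes the degrees of two linear maps. The homotopy sheaves are determined in Section~\ref{sec:stiefel}. Section~\ref{sec:splitting} deduces the splitting criteria and gives the examples.

\section{Preliminaries on quadrics and Stiefel varieties}
\label{sec:prelims}

We use coordinates $(x,y)\in\A^d\times\A^d$ on $W_{2d}$, with $q=x\cdot y$. We write $W_{2d+1}=W_{2d}\oplus Fe_0$, with $q=x\cdot y+z^2$. The quadric $\{q=1\}\subset W_m$ is denoted by $\Q_{m-1}$. Weak equivalences, homotopies and connectivity are always meant in the $\A^1$-sense.

\subsection{Quoted results}

\begin{enumerate}
\item[(A)] \emph{Spheres.} We have $\Q_{2n-1}\simeq\A^n\setminus0$ and $\Q_{2n}\simeq(\mathbb{P}^1)^{\wedge n}$ \cite[Theorem 2.2.5]{ADF}. For $n\geq2$ these are $(n-2)$-connected and $(n-1)$-connected respectively, and in both cases the first non-vanishing homotopy sheaf is $\KMW_n$ \cite[Theorem 6.40]{morel}. The open subschemes
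\[
\Q^\pm=\Q_{2d}\setminus\{x=0,\ z=\mp1\}
\]
are contractible \cite[Theorem 3.1.1]{ADF}. (The substitution $z=2z'+1$, $y=-4y'$ gives the equation used there.)

\item[(B)] \emph{Homology.} The $\A^1$-homology sheaves $\HA_i$ are invariant under unpointed homotopies and have Mayer--Vietoris sequences for open covers. Suppose that $Y$ is $(n-1)$-connected, $n\geq1$, and that $\piA_n(Y)$ is abelian. Then the reduced homology of $Y$ vanishes below degree $n$, and $\HA_n(Y)\cong\piA_n(Y)$ \cite[Theorems 5.46, 6.35, 6.37]{morel}.

\item[(C)] \emph{Representability.} Let $G$ be a split reductive group. For smooth affine $X$ we have $\HN^1(X,G)\cong[X,\BN G]_{\A^1}$ \cite[Theorem 2.5]{AHW3}. Every homotopy fiber sequence of pointed simplicial presheaves with base $\BN G$ is an $\A^1$-fiber sequence, by \cite[Theorem 2.2.5]{AHW2} and \cite[Theorem 2.4]{AHW3}.

\item[(D)] \emph{Obstruction theory.} Let $\mathcal{E}\to\mathcal{B}$ be a map of simply connected spaces whose fiber $\mathcal{F}$ is $(n-1)$-connected, $n\geq2$. Let $X$ be smooth of dimension $\leq n+1$. Then a map $X\to\mathcal{B}$ lifts to $\mathcal{E}$ if and only if its primary obstruction in $\HN^{n+1}(X,\piA_n(\mathcal{F}))$ vanishes \cite[\S6.1]{AF}, \cite[Appendix B]{morel}.

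\item[(E)] \emph{Milnor--Witt K-theory.} There is an isomorphism $\KMW_n/(1+\langle-1\rangle)\cong\mathbf{I}^n$, and there is an exact sequence $0\to\mathbf{I}^{n+1}\to\KMW_n\to\KM_n\to0$ \cite{morelI}. The cohomology of these sheaves and of $\mathbf{W}$ is computed by Rost--Schmid complexes \cite[Chapter 5]{morel}.
\end{enumerate}

\subsection{Fiber sequences}

\begin{lemma}
\label{lem:torsor}
Let $U\subset W_m$ be a non-degenerate subspace such that $U^\perp$ is isotropic. The orbit map from $\Spin(m)$ to the variety of isometric embeddings $U\to W_m$ is a Nisnevich-locally trivial $\Spin(U^\perp)$-torsor.
\end{lemma}

\begin{proof}
Over any extension field $K$, Witt's theorem gives an isometry of $W_m$ carrying the inclusion to a prescribed embedding. The space $U^\perp$ represents every element of $K^\times$. Hence we can make the determinant and the spinor norm trivial by composing with reflections in vectors of $U^\perp$. So the orbit map is surjective on $K$-points, and it is a torsor under the smooth stabilizer $\Spin(U^\perp)$. A smooth morphism which is surjective on points over all fields has sections Nisnevich-locally.
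\end{proof}

From now on $d\geq2$, and $V$ denotes either $\V^a_{2,2d+1}$ or $\V^{-1}_{2,2d}$, with $m=2d+1$ or $m=2d$ accordingly. Let $p\colon V\to\Q_{m-1}$ be the map $(u,v)\mapsto u$. For a scheme $B$ over $\Q_{m-1}$, write $V|_B$ for the pullback of $V$. Lemma~\ref{lem:torsor} and (C) give an $\A^1$-fiber sequence
\begin{equation}
\label{eq:stab}
V\to\BN\Spin(m-2)\to\BN\Spin(m).
\end{equation}

\begin{lemma}
\label{lem:fib}
Let $B$ be a smooth scheme over $\Q_{m-1}$ with a rational base point, and let $Y$ be the scheme-theoretic fiber of $V|_B$ over that point. Then $Y\to V|_B\to B$ is an $\A^1$-fiber sequence.
\end{lemma}

\begin{proof}
Let $G\cong\Spin(m-1)$ be the stabilizer of the image of the base point. Let $P\to B$ be the pullback of the $G$-torsor $\Spin(m)\to\Q_{m-1}$, so that $V|_B=P\times^GY$. By Lemma~\ref{lem:torsor} and (C), both
\[
P\times Y\to V|_B\to\BN G\qquad\text{and}\qquad P\to B\to\BN G
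\]
are $\A^1$-fiber sequences. Therefore $V|_B\to B$ has the same $\A^1$-homotopy fiber as the projection $P\times Y\to P$, namely $Y$.
\end{proof}

\section{Degrees and the gluing map}
\label{sec:gluing}

For $c\in F^\times$ put $S_c=\{x\cdot y=c\}\subset W_{2d}$. The projection $x\colon S_c\to\A^d\setminus0$ is an affine space bundle, and we use it to identify $\HA_{d-1}(S_c)$ with $\KMW_d$. A map has \emph{degree} $\gamma\in\op{GW}(F)$ if it induces multiplication by $\gamma$ on this sheaf. For $s\in S_1$ let $\tau_s(v)=v-b(v,s)s$ be the reflection in $s$.

\subsection{Two linear maps}

\begin{lemma}
\label{lem:degree}
\begin{enumerate}
\item Multiplication by $c\in F^\times$ on $\A^d\setminus0$ has degree $\langle c\rangle^d$.
\item Let $s_0\in S_1$ be the point $x=y=(1,0,\dots,0)$. Then $\tau_{s_0}\colon S_a\to S_a$ has degree $-\langle a\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
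Write $x=(x_1,x')$ and $y=(y_1,y')$. The cover by $\{x_1\neq0\}$ and $\{x'\neq0\}$ presents $\A^d\setminus0$ as the join $\Gm*(\A^{d-1}\setminus0)$, and inductively as the join of $d$ copies of $\Gm$. The isomorphism $\HA_{d-1}(\A^d\setminus0)\cong\KMW_d$ sends the product of the reduced $0$-chains $(t_i)-(1)$ to the symbol $[t_1]\cdots[t_d]$, and these products generate \cite[Theorems 3.37, 6.40]{morel}. So if $g\colon\Gm\to\Gm$ satisfies $[g(t)]-[g(1)]=\gamma[t]$, then $g*\op{id}$ has degree $\gamma$. The standard relations in $\KMW_1$ give
\[
[ct]-[c]=\langle c\rangle[t],\qquad [c/t]-[c]=\langle c\rangle[t^{-1}]=-\langle-c\rangle[t].
\]
The first identity, applied to each coordinate, proves (1).

The reflection $\tau_{s_0}$ replaces $(x_1,y_1)$ by $(-y_1,-x_1)$ and fixes $x'$ and $y'$. It preserves the subschemes $U_1=\{y'=0\}$ and $U_2=\{x'\neq0\}$ of $S_a$. The projection $x$ maps $U_1$, $U_2$, $U_1\cap U_2$ and $S_a$ to the four corners of the above Zariski square, in each case by an isomorphism or an affine space bundle. Hence $S_a$ is the homotopy pushout of $U_1\leftarrow U_1\cap U_2\to U_2$. The coordinates $x_1$ and $x'$ map this diagram by weak equivalences to
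\[
\Gm\leftarrow\Gm\times(\A^{d-1}\setminus0)\to\A^{d-1}\setminus0.
\]
Since $y_1=a/x_1$ on $U_1$, the reflection becomes $(t\mapsto-a/t)*\op{id}$. The second identity, with $c=-a$, proves (2).
\end{proof}

\subsection{The gluing map}

Let $V=\V^a_{2,2d+1}$. The open subschemes $\Q^\pm$ cover $\Q_{2d}$, and their intersection is $\Q^0=\{x\neq0\}$. Write $V^\pm$ and $V^0$ for the preimages under $p$. The fiber of $p$ over each of the points $\pm e_0\in\Q^\pm$ is $S_a$. Define $\iota_\pm\colon S_a\to V^\pm$ by $\iota_\pm(v)=(\pm e_0,v)$.

\begin{proposition}
\label{prop:gluing}
The maps $\iota_\pm$ are weak equivalences. There is a weak equivalence $\Phi\colon S_1\times S_a\to V^0$ which is homotopic in $V^+$ to $(s,v)\mapsto\iota_+(v)$, and homotopic in $V^-$ to $(s,v)\mapsto\iota_-(\tau_s(v))$.
\end{proposition}

\begin{proof}
For an isotropic vector $n\in W_{2d}$, the Eichler transformation
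\[
E_n(w+ze_0)=w-(2z+r)n+(z+r)e_0,\qquad w\in W_{2d},\quad r=b(w,n),
\]
is an isometry of $W_{2d+1}$, and $E_0=\op{id}$. Write $s=(x,y)\in S_1$ as $s=e+f$, with $e=(x,0)$ and $f=(0,y)$. Then $e$ and $f$ are isotropic and $b(e,f)=1$. The map $E_e$ fixes $e$ and sends $f\mapsto f-e+e_0$ and $e_0\mapsto e_0-2e$; the same holds with $e$ and $f$ interchanged. It follows that $E_eE_fE_e$ sends
\[
e\mapsto-f,\qquad f\mapsto-e,\qquad e_0\mapsto-e_0,
\]
and fixes the orthogonal complement of these three vectors. Thus
\begin{equation}
\label{eq:weyl}
E_eE_fE_e(e_0,v)=(-e_0,\tau_s(v))\qquad\text{for }v\in S_a.
\end{equation}

Put $\Phi(s,v)=E_e(e_0,v)$. This identifies $S_1\times S_a$ with the pullback of $V$ along the map $S_1\to\Q^0$, $s\mapsto e_0-2e$. That map is a weak equivalence, because $x\colon\Q^0\to\A^d\setminus0$ is an affine space bundle and the composite is $-2x$. The inclusions $\{\pm e_0\}\to\Q^\pm$ are weak equivalences by (A). All these bases are connected, so Lemma~\ref{lem:fib} and the five lemma show that $\Phi$ and $\iota_\pm$ are weak equivalences.

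Now apply the following three families of isometries, with $t\in\A^1$, to $(e_0,v)$:
\[
\begin{array}{lll}
\text{isometry}&\text{image of }e_0&\text{which lies in}\\[2pt]
E_{te}& e_0-2te&\Q^+\\
E_{tf}E_e& (1-2t)e_0-2e-2t(1-t)f\quad&\Q^0\\
E_{te}E_fE_e\quad& -e_0-2(1-t)e&\Q^-.
\end{array}
\]
The first is a homotopy in $V^+$ from $\iota_+(v)$ to $\Phi(s,v)$. By \eqref{eq:weyl}, the other two lead in $V^-$ from $\Phi(s,v)$ to $\iota_-(\tau_s(v))$.
\end{proof}

\section{The first \texorpdfstring{$\A^1$}{A1}-homotopy sheaves of orthogonal Stiefel varieties}
\label{sec:stiefel}

\begin{proposition}
\label{prop:odd}
For $d\geq2$, the variety $V=\V^a_{2,2d+1}$ is $(d-2)$-connected, and $\piA_{d-1}(V)\cong\KMW_d/(\langle a\rangle+\langle-a\rangle^d)$.
\end{proposition}

\begin{proof}
By (A) and the fiber sequence $S_a\to V\to\Q_{2d}$, the variety $V$ is $(d-2)$-connected and $\piA_{d-1}(V)$ is a quotient of $\KMW_d$. In particular this sheaf is abelian, so it equals $\HA_{d-1}(V)$ by (B). By Proposition~\ref{prop:gluing}, the Mayer--Vietoris sequence of $V=V^+\cup V^-$ reads, up to a sign on one summand,
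\[
\HA_{d-1}(S_1\times S_a)\xrightarrow{(\op{pr}_2,\tau)_*}\KMW_d\oplus\KMW_d\to\HA_{d-1}(V)\to0,
\]
where $\tau(s,v)=\tau_s(v)$. Exactness on the right holds because $S_1\times S_a$ is $(d-2)$-connected.

By (B), the two projections identify the left-hand term with $\KMW_d\oplus\KMW_d$. Consider the diagonal and the fiber inclusion
\[
\Delta\colon S_1\to S_1\times S_a,\quad e+f\mapsto(e+f,\,e+af),
\qquad
j\colon S_a\to S_1\times S_a,\quad v\mapsto(s_0,v).
\]
They induce $(1,1)$ and $(0,1)$ on homology, so they form a basis of the left-hand term. Both $\op{pr}_2\Delta$ and $\op{pr}_2j$ have degree $1$. Further, $\tau\Delta(e+f)=-ae-f$ has $x$-coordinate $-ax$, and $\tau j=\tau_{s_0}$. By Lemma~\ref{lem:degree}, the matrix of $(\op{pr}_2,\tau)_*$ in this basis is
\[
\begin{pmatrix}1&1\\ \langle-a\rangle^d&-\langle a\rangle\end{pmatrix}.
\]
Its cokernel is $\KMW_d/(\langle a\rangle+\langle-a\rangle^d)$.
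\end{proof}

\begin{proposition}
\label{prop:even}
For $d\geq3$, the variety $V=\V^{-1}_{2,2d}$ is $(d-2)$-connected, and $\piA_{d-1}(V)\cong\KMW_d\times\KMW_{d-1}$.
\end{proposition}

\begin{proof}
The fiber of $p$ over $s_0$ consists of the vectors $v=(z,x';-z,y')$ with $z^2-x'\cdot y'=1$, so it is isomorphic to $\Q_{2d-2}$. For $u=(x,y)\in\Q_{2d-1}$, the vector $v=(x,-y)$ is orthogonal to $u$ and has $q(v)=-1$. This defines a section of $p$. Hence the long exact sequence of $\Q_{2d-2}\to V\to\Q_{2d-1}$ breaks into split short exact sequences, and (A) gives the claim.
\end{proof}

\section{The splitting theorem and examples}
\label{sec:splitting}

\subsection{Proof of Theorem~\ref{thm:main}}

The homotopy sheaves are given by Propositions~\ref{prop:odd} and~\ref{prop:even}. The special cases $a=\pm1$ follow from (E).

Fix a spin lift $P$ of $(\mathscr{P},\phi)$, and put $a=-1$ if the rank $m$ is even. A summand $\langle1,a\rangle$ of the form amounts to a section of $P\times^{\Spin(m)}V\to X$. By Lemma~\ref{lem:torsor}, this is a reduction of $P$ to a Nisnevich-locally trivial $\Spin(m-2)$-torsor. By (C), such a reduction exists if and only if the classifying map of $P$ lifts along
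\[
\mathcal{E}=\BN\Spin(m-2)\to\mathcal{B}=\BN\Spin(m).
\]
Since $m-2\geq3$, both spin groups are generated by root subgroups over local rings, and are therefore $\A^1$-connected. So $\mathcal{E}$ and $\mathcal{B}$ are simply connected. The fiber is $V$ by \eqref{eq:stab}. For $d\geq3$, statement (D) now gives the asserted criteria, with $\HN^d(X,\KMW_d)=\widetilde{\op{CH}}{}^d(X)$.

For $d=2$ and $m=5$, the fiber is not simply connected, and we construct the first stage by hand. The sheaf $\bm{\pi}=\piA_1(V)$ is the cokernel of $\piA_2(\mathcal{E})\to\piA_2(\mathcal{B})$. Let
\[
k\colon\mathcal{B}\to\op{K}(\piA_2(\mathcal{B}),2)\to\op{K}(\bm{\pi},2)
\]
be the canonical map, and let $\mathcal{E}'$ be its homotopy fiber. The restriction of $k$ to the simply connected space $\mathcal{E}$ is zero on $\piA_2$, hence null-homotopic. The resulting map $\mathcal{E}\to\mathcal{E}'$ of simply connected spaces is surjective on $\piA_2$, so its fiber is simply connected. Since $\HN^3(X,-)=0$, statement (D) lifts every map $X\to\mathcal{E}'$ to $\mathcal{E}$. Thus the pullback of $k$ to $\HN^2(X,\bm{\pi})$ is the only obstruction.

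It remains to describe $\HN^d(X,\KMW_{d-1})$. The Gersten complex of $\KM_{d-1}$ has no term in degree $d$. So the sequence $0\to\mathbf{I}^d\to\KMW_{d-1}\to\KM_{d-1}\to0$ identifies this group with the cokernel of the boundary map $\beta\colon\op{CH}^{d-1}(X)\to\HN^d(X,\mathbf{I}^d)$. Finally, consider the map of Rost--Schmid complexes induced by $\KMW_{d-1}\to\mathbf{W}$. In degree $d-1$ it is a sum of surjections $\op{GW}\to\op{W}$, and in degree $d$ it is an isomorphism. It therefore induces an isomorphism on $\HN^d$. \qed

\subsection{Examples: the limits of the statement}

These examples justify Remark~\ref{rem:corrections}. They are not used in the proof.

\begin{example}
\label{ex:real}
Let $F=\mathbb{R}$ and let $d\geq2$ be even. The sheaves $\mathbf{I}^d$ and $\KMW_d/2$ are not isomorphic, because $\op{I}^d(\mathbb{R})\cong\mathbb{Z}$. This agrees with the real points: $\V^{-1}_{2,2d+1}(\mathbb{R})\simeq\op{S}^d\times\op{S}^{d-1}$, while $\V^1_{2,2d+1}(\mathbb{R})$ is homotopy equivalent to the unit tangent bundle of $\op{S}^d$.

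The two splitting problems differ as well. Let $X=\{t_0^2+\dots+t_d^2=1\}$, let $T$ be its tangent bundle with the Euclidean form, and put
\[
\mathscr{P}=\langle1\rangle^{\perp(d+1)}\perp(-T).
\]
This is the orthogonal complement of the vector $(0,t)$, of length $-1$, in
$\langle1\rangle^{\perp(d+1)}\perp\langle-1\rangle^{\perp(d+1)}\cong W_{2d+2}$.
By Lemma~\ref{lem:torsor} it is generically trivial and has a spin lift. It splits off $\langle1,1\rangle$, so its obstruction class in $\HN^d(X,\KMW_d/2)$ is zero. But it contains no hyperbolic plane. Indeed, the $T$-component of a vector of length $-1$ would be a nowhere vanishing vector field on $\op{S}^d$.
\end{example}

\begin{example}
\label{ex:rank4}
Let $d=2$ and $m=4$. The group $\op{SL}_2$ acts on $W_4$ by isometries, and simply transitively on $\Q_3$. Hence $\V^{-1}_{2,4}\cong\Q_3\times\Q_2$, with fundamental sheaf $\KMW_2\times\piA_1(\mathbb{P}^1)$. This sheaf is not abelian \cite[\S7.3]{morel}, so it is not $\KMW_2\times\KMW_1$.

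Since $\Spin(4)=\op{SL}_2\times\op{SL}_2$, a form with a spin lift is $E_1\otimes E_2$ for two oriented bundles of rank $2$. It splits off a hyperbolic plane if and only if $E_1\cong E_2\cong L\oplus L^{-1}$ for some line bundle $L$. Necessity follows from the reduction to $\Spin(2)=\Gm$. For sufficiency, note that $L\otimes L^{-1}$ is then a trivial isotropic subbundle.

This condition is not detected in $\widetilde{\op{CH}}{}^2(X)\times\HN^2(X,\mathbf{W})$. Let $X$ be the complement of a smooth hyperplane section in a very general complex quartic surface. Then $\op{Pic}(X)=0$, and $\op{CH}^2(X)\neq0$ by \cite{mumford}. Serre's construction therefore gives a non-trivial oriented bundle $E$ of rank $2$. The form $E\otimes E\cong(\op{End}(E),\det)$ contains no hyperbolic plane. Yet it has a vector of length $1$, so the obstruction to such a vector in $\widetilde{\op{CH}}{}^2(X)$ vanishes. The group $\HN^2(X,\mathbf{W})$ is a quotient of $\op{CH}^2(X)/2=0$.
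\end{example}

\begin{example}
\label{ex:curves}
For $d=1$ the Stiefel varieties are $\op{PGL}_2$ and $\Gm$. Their sheaves of connected components are $\mathscr{H}^1_{\text{\'et}}(\mu_2)$ and $\Gm$, which are not the sheaves predicted by the formulas. The splitting criteria are nevertheless elementary. In rank $3$ a spin lift is an $\op{SL}_2$-torsor on an affine curve, so it is trivial and the form splits. In rank $2$ the form is the hyperbolic space of a line bundle $L^{\otimes2}$. It is a hyperbolic plane if and only if $L^{\otimes2}$ is trivial. This happens if and only if the Euler class of $L^{\otimes2}$ vanishes in $\widetilde{\op{CH}}{}^1(X,L^{\otimes2})\cong\widetilde{\op{CH}}{}^1(X)$.
\end{example}

\end{document}
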